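\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Kd}{{\mathcal K}^d}
\newcommand{\Lat}{{\mathcal L}^d}
\newcommand{\Fam}{{\mathcal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Packing Density and the Covering Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a lattice packing of a convex body with density
$\delta\leq 1/2$ becomes a covering when the body is dilated by the
factor $1/\delta$, and for $\delta<1/2$ we describe the packings for
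which no smaller factor suffices. Birch obtained this bound for
symmetric bodies in $\R^d$ under the assumption $\delta\leq 1/d$. The
constant $1/2$ is best possible, and the result determines the optimal
form of the transference theorem of Hlawka and Kneser in all
dimensions.

We also show that the last minimum in Minkowski's second theorem may
be replaced by the covering radius, provided that the latter is not
too small. Both results rest on an inequality for iterated sumsets in
a torus.
\end{abstract}

\maketitle

\section{Introduction}
Since the work of Khintchine and Mahler, transference theorems have
been a standard tool in the geometry of numbers. One group of these
theorems passes from a homogeneous problem to the associated
inhomogeneous one: if a lattice packing of a convex body is dense,
then a moderate dilation of the body turns it into a covering
(cf.~{\sc Cassels} \cite{Cas}, ch.~XI). Here we are interested in the
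exact form of this principle.

Let $d\geq 2$, let $\Kd$ be the set of compact convex subsets of
$\R^d$ with interior points, and let $\Lat$ be the set of lattices of
rank $d$ in $\R^d$. No symmetry is assumed. We write $\vol(K)$ for the
volume of $K\in\Kd$ and $\det\Lambda$ for the determinant of
$\Lambda\in\Lat$. If the translates $K+z$, $z\in\Lambda$, have pairwise
disjoint interiors, then $K+\Lambda$ is called a packing of density
$\vol(K)/\det\Lambda$.

\begin{definition} Let $K\in\Kd$ and $\Lambda\in\Lat$. The
{\em covering radius} of $K$ with respect to $\Lambda$ is
$$
  \mu=\mu(K,\Lambda)=\min\{t>0: tK+\Lambda=\R^d\}.
$$
For $1\leq i\leq d$ the {\em successive minimum}
$\lambda_i=\lambda_i(K-K,\Lambda)$ is the least $t>0$ for which the
points of $t(K-K)\cap\Lambda$ span a space of dimension at least $i$.
\end{definition}

For a $0$-symmetric body these $\lambda_i$ are half the usual
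successive minima of $K$. The largest dilate of $K$ which packs is
$\lambda_1K$, and the reciprocal of its density is
$$
   Q=\frac{\det\Lambda}{\lambda_1^d\,\vol(K)}\geq 1.
$$
In 1952 {\sc Hlawka} \cite{Hla} proved for symmetric bodies that
$\mu\leq(\lfloor Q\rfloor+1)\lambda_1$. This was sharpened by
{\sc Kneser} \cite{Kne55} and by {\sc Birch} \cite{Bir56,Bir57}.

\begin{theorem}[Kneser, Birch] Let $K\in\Kd$ be $0$-symmetric and let
$\Lambda\in\Lat$. Then
\begin{equation}
  \mu\leq\left(\lfloor Q\rfloor+(Q-\lfloor Q\rfloor)^{1/d}\right)\lambda_1,
\label{eq:kneser}
\end{equation}
and if $Q\geq d$, then
\begin{equation}
  \mu\leq Q\,\lambda_1.
\label{eq:birch}
\end{equation}
\end{theorem}

The unit cube and the lattice $\Z^{d-1}\times Q\Z$ give equality in
Birch's bound \eqref{eq:birch}. Kneser's bound \eqref{eq:kneser}
agrees with it when $Q$ is an integer. For any other fixed $Q$,
however, the factor in \eqref{eq:kneser} tends to Hlawka's factor as
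$d\to\infty$, while Birch's theorem ceases to apply. Since
\eqref{eq:birch} is false for $1<Q<2$ (see Section 3), these results
leave the following question, which to our knowledge has remained
open.

\begin{problem} Does \eqref{eq:birch} hold in every dimension as soon
as $Q\geq 2$?
\label{prob}
\end{problem}

We answer it in the affirmative, and for all convex bodies. In order
to describe the extremal cases, let $\Lambda^*$ be the dual lattice.
A set of the form
$$
   \left\{x\in\R^d:\langle u,x\rangle\in[\alpha,\alpha+\ell]+\Z\right\},
   \quad u\in\Lambda^*\setminus\{0\},\quad \alpha\in\R,\quad 0<\ell<1,
$$
will be called a {\em slab system} of density $\ell$.

\begin{theorem} Let $K\in\Kd$ and $\Lambda\in\Lat$, and suppose that
$K+\Lambda$ is a packing of density $\delta\leq 1/2$. Then
$$
    \mu(K,\Lambda)\leq\frac{1}{\delta}.
$$
For $\delta<1/2$ equality holds if and only if the set $K+\Lambda$ is
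a slab system.
\label{thm:main}
\end{theorem}

Applied to $\lambda_1K$, this solves Problem \ref{prob}. Together with
Kneser's bound for $Q\leq 2$ it gives the best possible transference
theorem for every value of $Q$.

\begin{corollary} Among all $K\in\Kd$ and $\Lambda\in\Lat$ with a given
value of $Q$ we have
$$
  \max\frac{\mu}{\lambda_1}=
  \begin{cases} 1+(Q-1)^{1/d}, & 1\leq Q\leq 2,\\
                Q, & Q\geq 2.
  \end{cases}
$$
In both cases the maximum is attained by a cube.
\label{cor:exact}
\end{corollary}

As an example, let $L_1,\dots,L_d$ be real linear forms of determinant
$\Delta\geq 2$ such that $\max_i|L_i(z)|\geq 1$ for all
$z\in\Z^d\setminus\{0\}$. By Theorem \ref{thm:main} the system
$|L_i(z)-\alpha_i|\leq\Delta/2$, $1\leq i\leq d$, has an integral
solution for any reals $\alpha_1,\dots,\alpha_d$.

Next we take the higher minima into account. Minkowski's second
theorem \cite{Min} yields
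\begin{equation}
   \lambda_1\cdots\lambda_{d-1}\,\lambda_d\,\vol(K)\leq\det\Lambda,
\label{eq:minkowski}
\end{equation}
and for symmetric bodies it is precisely this inequality. Moreover,
one always has $\lambda_d\leq\mu$ (cf.~{\sc Kannan \& Lov\'asz}
\cite{KL}, Lemma 2.4). So the following result strengthens
\eqref{eq:minkowski} as well as \eqref{eq:birch}.

\begin{theorem} Let $K\in\Kd$ and $\Lambda\in\Lat$ with
$\mu\geq 2\lambda_{d-1}$. Then
\begin{equation}
   \lambda_1\cdots\lambda_{d-1}\,\mu\,\vol(K)\leq\det\Lambda.
\label{eq:minima}
\end{equation}
For $\mu>2\lambda_{d-1}$ equality holds if and only if it holds in
\eqref{eq:minkowski}.
\label{thm:minima}
\end{theorem}

The unit cube and the diagonal lattices show that \eqref{eq:minima} is
sharp for all admissible values of $\lambda_1,\dots,\lambda_{d-1},\mu$,
and we shall see that the factor $2$ in the hypothesis cannot be
lowered. For the classical estimates of $\mu$ in terms of the volume
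and the minima we refer to {\sc Gruber \& Lekkerkerker} \cite{GL},
\S13.

The sum theorem for the torus (Theorem \ref{thm:sum} below), which
underlies Kneser's bound, leads to \eqref{eq:minima} with $\mu$ rounded
down to an integral multiple of $\lambda_{d-1}$. To avoid the rounding
we have to compare two consecutive iterated sumsets. Let $m$ be the
Haar probability measure on the torus $\T=\R^d/\Lambda$. For
$B\subset\T$ we denote the $j$-fold sum $B+\dots+B$ by $B_j$, and we
set $B_0=\{0\}$.

\begin{theorem} Let $B\subset\T$ be open and non-empty, and let
$j\geq 1$ be such that $m(B_j)\leq 1/2$. Then
$$
     \frac{m(B_{j+1})}{j+1}\geq\frac{m(B_j)}{j}.
$$
If equality holds and $m(B_j)<1/2$, then, up to a null set, $B_j$ is
the image of a slab system in $\T$.
\label{thm:sumsets}
\end{theorem}

For finite sets $B$ of integers {\sc Lev} \cite{Lev} showed that
$(\#B_j-1)/j$ is non-decreasing. {\sc Gyarmati, Konyagin \& Ruzsa}
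\cite{GKR} obtained the step from $j=2$ to $j=3$ for residues modulo a
prime, provided that $B_2$ has sufficiently small density. For our
purpose it is essential to have all $j$ and the bound $1/2$.

We prove Theorem \ref{thm:sumsets} in the next section. The geometric
results are derived from it in Sections 3 and 4.

\section{Proof of Theorem \ref{thm:sumsets}}
We begin with a few facts on the torus. Let $\pi:\R^d\to\T$ be the
projection. The continuous surjective homomorphisms $\T\to\R/\Z$ are
the maps $\pi(x)\mapsto\langle u,x\rangle+\Z$ with
$u\in\Lambda^*\setminus\{0\}$. Hence the images of the slab systems of
density $\ell$ are exactly the preimages of closed arcs of length
$\ell$ under these maps, and they have measure $\ell$. The following
inequality is due to {\sc Macbeath} \cite{Mac}, and the case of
equality to {\sc Kneser} (\cite{Kne56}, Satz 2).

\begin{theorem}[Macbeath, Kneser] Let $A,C\subset\T$ be Borel sets of
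positive measure such that $A+C$ is measurable and $m(A+C)<1$. Then
$$
    m(A+C)\geq m(A)+m(C).
$$
If equality holds, then there is a continuous surjective homomorphism
$\chi:\T\to\R/\Z$ such that, up to null sets, $A$ and $C$ are
preimages of closed arcs under $\chi$.
\label{thm:sum}
\end{theorem}

The non-empty compact subsets of $\T$ form a compact space in the
Hausdorff metric, and $m$ is upper semicontinuous on this space. For
an open set $B$ and an arbitrary set $A$ the sum $A+B$ is open and
\begin{equation}
    A+B=\cl(A)+B,
\label{eq:closure}
\end{equation}
where $\cl$ denotes the closure.

Theorem \ref{thm:sumsets} is invariant under translations of $B$. So
for the rest of this section $B$ is a fixed open set with $0\in B$. We
call a pair $(Y,Z)$ of compact, possibly empty, subsets of $\T$
{\em free} if $0\notin Y+Z+B$, and we define its {\em gap} by
$$
    \gamma(Y,Z)=1-m(Y)-m(Z).
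$$
For a free pair the set $Y+B$ contains $Y$ and does not meet $-Z$.
Thus
\begin{equation}
   0\leq m\big((Y+B)\setminus Y\big)\leq\gamma(Y,Z).
\label{eq:boundary}
\end{equation}
Along with $(Y,Z)$, the pairs $(Z,Y)$ and $(Y+t,Z-t)$, $t\in\T$, are
free and have the same gap. If $(Y,Z)$ and $(Y',Z')$ are free, then so
are $(Y\cup Y',Z\cap Z')$ and $(Y\cap Y',Z\cup Z')$, and
\begin{equation}
  \gamma(Y\cup Y',Z\cap Z')+\gamma(Y\cap Y',Z\cup Z')
   =\gamma(Y,Z)+\gamma(Y',Z').
\label{eq:exchange}
\end{equation}

The next lemma provides a set which grows at most linearly under
repeated addition of $B$. Applying \eqref{eq:exchange} to an extremal
pair is a device familiar from Kneser's work \cite{Kne56} and from the
isoperimetric method of {\sc Hamidoune} \cite{Ham}. Adding one
translate of an extremal set at a time follows the pattern of the
proof of Pl\"unnecke's inequality by {\sc Petridis} \cite{Pet}.

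\begin{lemma} Let $a>0$ and $\varphi\geq 0$ with $a+\varphi<1/2$.
Suppose that there is a free pair of gap at most $\varphi$ whose
members both have measure at least $a$. Then there exist
$g\in[0,\varphi]$ and a compact set $Y\subset\T$ with $m(Y)=1-a-g$
such that
$$
    m(Y+B_k)\leq m(Y)+k\,g\quad\text{for all } k\geq 1.
$$
\label{lem:linear}
\end{lemma}

\begin{proof} Let $\Fam$ be the family of all free pairs whose members
both have measure at least $a$. Freeness means that $Y+Z$ lies in the
closed set $\T\setminus(-B)$, and $m$ is upper semicontinuous. Hence
$\Fam$ is compact, $\gamma$ attains its minimum $g\in[0,\varphi]$ on
$\Fam$, and the pairs of gap $g$ form a compact subfamily. In this
subfamily we choose $(Y,Z)$ with $m(Y)$ maximal. By symmetry we have
$m(Y)\geq m(Z)$.

First we show that $m(Z)=a$. Suppose that $m(Z)>a$ and consider the
continuous functions
$$
  p(t)=m\big((Y+t)\setminus Y\big),\qquad
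  q(t)=m\big((Z-t)\setminus Z\big),\qquad t\in\T.
$$
Both vanish at $0$. The mean value of $p$ is $m(Y)(1-m(Y))$, which is
positive since $a\leq m(Y)\leq 1-a$. As $\T$ is connected, there is a
$t$ with $0<p(t)+q(t)\leq m(Z)-a$. For this $t$ the two pairs
$$
  \big(Y\cup(Y+t),\,Z\cap(Z-t)\big),\qquad
  \big(Y\cap(Y+t),\,Z\cup(Z-t)\big)
$$
belong to $\Fam$. Their gaps are $g-p(t)+q(t)$ and $g+p(t)-q(t)$, and
so the minimality of $g$ forces $p(t)=q(t)>0$. Then the first pair has
gap $g$ and contradicts the maximality of $m(Y)$. Thus $m(Z)=a$, and
in view of $a+g<1/2$ we get
\begin{equation}
    m(Y)=1-a-g>a+g.
\label{eq:room}
\end{equation}

For a non-empty finite set $F\subset\T$ let
$Z_F=\bigcap_{t\in F}(Z-t)$. The pair $(Y+F,Z_F)$ is free, and we
denote its gap by $\gamma_F$. Now let $S\subset B$ be finite with
$0\in S$, so that $S_0\subset S_1\subset S_2\subset\cdots$. We claim
that
\begin{equation}
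    \gamma_{S_k}\leq g\quad\text{for all } k\geq 0.
\label{eq:claim}
\end{equation}
For $k=0$ we have equality. Assume that \eqref{eq:claim} holds for
some $k$. Then \eqref{eq:boundary} gives
\begin{equation}
    m\big((Y+S_k+B)\setminus(Y+S_k)\big)\leq g.
\label{eq:layer}
\end{equation}
Let $S_k\subset F\subset S_{k+1}$ and $t\in S_{k+1}$. Since
$Y+t\subset Y+S_k+B$ and $Y+S_k\subset Y+F$, it follows from
\eqref{eq:layer} and \eqref{eq:room} that
$$
    m\big((Y+F)\cap(Y+t)\big)\geq m(Y)-g>a.
$$
Therefore the free pair $\big((Y+F)\cap(Y+t),\,Z_F\cup(Z-t)\big)$
belongs to $\Fam$, and its gap is at least $g$. Now
\eqref{eq:exchange}, applied to $(Y+F,Z_F)$ and $(Y+t,Z-t)$, shows
$$
    \gamma_{F\cup\{t\}}+g\leq\gamma_F+g.
$$
Adjoining the points of $S_{k+1}\setminus S_k$ one by one we obtain
$\gamma_{S_{k+1}}\leq\gamma_{S_k}\leq g$. This proves
\eqref{eq:claim}, and with it \eqref{eq:layer} for every $k\geq 0$.

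Since $Y+S_{k+1}\subset Y+S_k+B$, repeated use of \eqref{eq:layer}
yields
\begin{equation}
    m(Y+S_{k-1}+B)\leq m(Y)+k\,g,\quad k\geq 1.
\label{eq:finite}
\end{equation}
Finally, let $S$ run through an increasing sequence of finite sets
whose union $D$ is dense in $B$. The open sets $Y+S_{k-1}+B$ increase
to $Y+D_{k-1}+B$, which equals $Y+B_k$ by \eqref{eq:closure}. So the
assertion follows from \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sumsets}]
We set $\beta=m(B_j)>0$ and $\varphi=m(B_{j+1})-\beta\geq 0$. The
inequality to be shown is $j\varphi\geq\beta$. Since $\beta\leq 1/2$,
a failure of this inequality, as well as the case of equality with
$\beta<1/2$, implies
\begin{equation}
    j\varphi\leq\beta\quad\text{and}\quad j\varphi<1/2.
\label{eq:assume}
\end{equation}
Hence it suffices to deduce from \eqref{eq:assume} that
$j\varphi=\beta$ and that $B_j$ has the stated form.

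By \eqref{eq:assume} we can choose a number $a$ with
$$
    (j-1)\varphi<a<\min\{\beta,\,1/2-\varphi\}.
$$
The pair $\big(\cl(B_j),\,-(\T\setminus B_{j+1})\big)$ is free by
\eqref{eq:closure}. Its first member has measure at least $\beta>a$,
its second member has measure $1-\beta-\varphi\geq 1/2-\varphi>a$, and
its gap is at most $\varphi$. Let $Y$ and $g$ be given by Lemma
\ref{lem:linear}. Then $m(Y)>0$ and
$$
   m(Y+B_j)\leq m(Y)+j\,g=1-a+(j-1)\,g<1.
$$
Thus Theorem \ref{thm:sum} applies, and we find
$$
   m(Y)+\beta\leq m(Y+B_j)\leq m(Y)+j\varphi\leq m(Y)+\beta.
$$
So equality holds throughout. In particular $j\varphi=\beta$, and the
second part of Theorem \ref{thm:sum} shows that, up to a null set,
$B_j$ is the image of a slab system.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:exact}}
All quantities in question are invariant under translations of $K$,
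and we assume that $0$ lies in the interior $\inter(K)$. For $t\geq 0$
let
$$
    v(t)=m\big(\pi(tK)\big)=m\big(\pi(t\inter(K))\big)
$$
be the proportion of space covered by $tK+\Lambda$. For $s\leq t$ we
have $0\leq v(t)-v(s)\leq(t^d-s^d)\vol(K)/\det\Lambda$, so $v$ is
continuous and non-decreasing. Moreover,
\begin{equation}
    v(t)=t^d\,\frac{\vol(K)}{\det\Lambda},\quad 0\leq t\leq\lambda_1.
\label{eq:packing}
\end{equation}
If $s+t<\mu$, then there is an $x\in\T\setminus\pi((s+t)K)$, and by
convexity the sets $\pi(sK)$ and $x-\pi(tK)$ are disjoint. By
continuity we conclude that
\begin{equation}
    v(s)+v(t)\leq 1\quad\text{whenever } s+t\leq\mu.
\label{eq:hole}
\end{equation}

\begin{lemma} Let $K\in\Kd$, $\Lambda\in\Lat$ and $0<s\leq\mu/2$. Then
$$
     v(s)\leq\frac{s}{\mu}.
$$
If equality holds and $s<\mu/2$, then $sK+\Lambda$ is a slab system of
density $s/\mu$.
\label{lem:profile}
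\end{lemma}

\begin{proof} By \eqref{eq:hole} we have $v\leq 1/2$ on $[0,\mu/2]$.
For $\varepsilon>0$ the set $B=\pi(\varepsilon\inter(K))$ is open, and
by convexity
$$
   B_j=\pi(j\varepsilon\inter(K)),\qquad m(B_j)=v(j\varepsilon).
$$
Let $0<s<t\leq\mu/2$. If $s/t$ is rational, we choose $\varepsilon$
such that $s$ and $t$ are integral multiples of $\varepsilon$, and
repeated application of Theorem \ref{thm:sumsets} gives
$v(s)/s\leq v(t)/t$. By continuity, $v(t)/t$ is non-decreasing on
$(0,\mu/2]$. Hence
$$
    \frac{v(s)}{s}\leq\frac{v(\mu/2)}{\mu/2}\leq\frac{1}{\mu}.
$$

Now let $s<\mu/2$ and $v(s)=s/\mu$. Then $v(t)=t/\mu$ for all
$t\in[s,\mu/2]$. We take $j$ so large that $(1+1/j)s\leq\mu/2$ and set
$\varepsilon=s/j$. For this choice equality holds in Theorem
\ref{thm:sumsets}, and $m(B_j)=s/\mu<1/2$. Thus $sK+\Lambda$ differs
from a slab system of density $s/\mu$ by a null set. Both sets are
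closed, so the interior of either one is contained in the other. Since
each is the closure of its interior, they coincide.
\end{proof}

We note that if $sK+\Lambda$ is a slab system of density $\ell$ with
normal vector $u\in\Lambda^*\setminus\{0\}$, then the connected set
$sK$ lies in a single slab, and so
\begin{equation}
    |\langle u,x\rangle|\leq\ell/s\quad\text{for all } x\in K-K.
\label{eq:width}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\mu<2$, then $\mu<1/\delta$. Otherwise Lemma \ref{lem:profile}
applies with $s=1$ and gives $\delta=v(1)\leq 1/\mu$.

Now let $\delta<1/2$. If $\mu=1/\delta$, then $1<\mu/2$, and by the
same lemma $K+\Lambda$ is a slab system. Conversely, if $K+\Lambda$ is
a slab system, then its density is $\delta$. By \eqref{eq:width} the
values of $\langle u,\cdot\rangle$ on $tK+\Lambda$, taken modulo $1$,
lie in an arc of length $t\delta$. Hence $tK+\Lambda\neq\R^d$ for
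$t<1/\delta$, and so $\mu=1/\delta$.
\end{proof}

The first case of Corollary \ref{cor:exact} is Kneser's bound, and the
extremal lattice below is the well-known lattice of the tiling by
cubes of two sizes (cf.~\cite{Bol}). We include the short arguments
for completeness.

\begin{proof}[Proof of Corollary \ref{cor:exact}]
For $Q\geq 2$ we apply Theorem \ref{thm:main} to $\lambda_1K$. Equality
is attained by $[0,1]^d$ and $\Z^{d-1}\times Q\Z$.

Let $1\leq Q\leq 2$ and write $\mu=(1+\tau)\lambda_1$ with
$\tau\geq 0$. If $\tau>1$, then Lemma \ref{lem:profile} would give
$1/Q=v(\lambda_1)<1/2$. So $\tau\leq 1$, and from \eqref{eq:packing}
and \eqref{eq:hole} we get
$$
   \frac{1+\tau^d}{Q}=v(\lambda_1)+v(\tau\lambda_1)\leq 1,
$$
which is the upper bound.

To see that it is attained, let $\theta=(Q-1)^{1/d}\in[0,1]$ and
$K=[0,1]^d$, and let $\Lambda$ consist of all points $x$ with
$$
   x_1=z_1+\theta z_d,\qquad x_i=z_i-\theta z_{i-1},\quad 2\leq i\leq d,
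$$
where $z\in\Z^d$. Then $\det\Lambda=1+\theta^d$. We extend $z$ and $x$
to sequences indexed by $\Z$ by setting $z_{i+d}=-z_i$ and
$x_{i+d}=-x_i$. Then $x_i=z_i-\theta z_{i-1}$ for all $i$. If
$z\neq 0$, the periodic sequence $(z_i)$ takes both signs. So there is
an $i$ with $z_{i-1}\leq 0$ and $z_i\geq 1$, and hence $x_i\geq 1$.
Thus every non-zero lattice point has maximum norm at least $1$. The
points belonging to the unit vectors $z$ have maximum norm $1$, and
therefore $\lambda_1=\dots=\lambda_d=1$.

Next suppose that a lattice point $x$ lies in the open cube
$(0,1+\theta)\times(-\theta,1)^{d-1}$. For $2\leq i\leq d$ the condition
$-\theta<z_i-\theta z_{i-1}<1$ shows that $z_{i-1}\leq 0$ implies
$z_i\leq 0$, and that $z_{i-1}\geq 1$ implies $z_i\geq 1$. So either
$z_1,z_d\leq 0$ or $z_1,z_d\geq 1$, that is, $x_1\leq 0$ or
$x_1\geq 1+\theta$. This contradiction shows that the cube contains no
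lattice point. Hence $\mu\geq 1+\theta$, as required.
\end{proof}

For $0<\theta<1$ this example has $\mu=1+\theta>1+\theta^d$, and it
violates both \eqref{eq:birch} and \eqref{eq:minima}. Letting
$\theta\to 1$ we see that the constant $1/2$ in Theorem \ref{thm:main}
and the factor $2$ in Theorem \ref{thm:minima} are optimal in every
dimension $d\geq 2$.

\section{Proof of Theorem \ref{thm:minima}}
Lemma \ref{lem:profile} bounds $v$ from above. The matching lower
bound is the central step in Minkowski's proof of his second theorem
\cite{Min}. We adapt the short version of that argument given by
{\sc Henk} (\cite{Hen}, sec.~3), which does not depend on symmetry.

\begin{lemma}[Minkowski] Let $K\in\Kd$ and $\Lambda\in\Lat$. Then
$$
   v(\lambda_k)\geq\lambda_1\cdots\lambda_k\,\lambda_k^{d-k}\,
   \frac{\vol(K)}{\det\Lambda},\quad 1\leq k\leq d.
$$
\label{lem:growth}
\end{lemma}

\begin{proof} For $k=1$ this is \eqref{eq:packing}. By induction it
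suffices to show that
\begin{equation}
   v(\lambda_{i+1})\geq
   \left(\frac{\lambda_{i+1}}{\lambda_i}\right)^{d-i}v(\lambda_i),
   \quad 1\leq i\leq d-1.
\label{eq:step}
\end{equation}
The lattice points in the interior of $\lambda_{i+1}(K-K)$ span a
space of dimension at most $i$. So after a linear transformation we
may assume that $\Lambda=\Z^d$ and that these points lie in
$\Z^i\times\{0\}$. For $y\in\R^{d-i}$ let
$K_y=\{x\in\R^i:(x,y)\in\inter(K)\}$, and for an open set
$C\subset\R^i$ let $m_i(C)$ be the measure of its image in
$\R^i/\Z^i$.

Let $0<t\leq\lambda_{i+1}$. Two points of $t\inter(K)$ which are
congruent modulo $\Z^d$ are already congruent modulo
$\Z^i\times\{0\}$. Hence $v(t)$ is the measure of the image of
$t\inter(K)$ in $(\R^i/\Z^i)\times\R^{d-i}$, that is,
$$
   v(t)=\int_{\R^{d-i}}m_i(tK_{y/t})\,{\rm d}y
       =t^{d-i}\int_{\R^{d-i}}m_i(tK_y)\,{\rm d}y.
$$
For $0<s\leq t$ and $c\in K_y$ convexity gives
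$sK_y+(t-s)c\subset tK_y$. Thus the last integral is non-decreasing in
$t$, which proves \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minima}]
Since $\lambda_{d-1}\leq\mu/2$, Lemmas \ref{lem:growth} and
\ref{lem:profile} give
\begin{equation}
   \lambda_1\cdots\lambda_{d-1}\,\lambda_{d-1}\,
   \frac{\vol(K)}{\det\Lambda}
   \leq v(\lambda_{d-1})\leq\frac{\lambda_{d-1}}{\mu},
\label{eq:chain}
\end{equation}
and this is \eqref{eq:minima}. In view of $\lambda_d\leq\mu$, equality
in \eqref{eq:minkowski} forces equality in \eqref{eq:minima}.

Conversely, let $\mu>2\lambda_{d-1}$ and suppose that equality holds
in \eqref{eq:minima}. Then it holds throughout \eqref{eq:chain}, and
by Lemma \ref{lem:profile} the set $\lambda_{d-1}K+\Lambda$ is a slab
system of density $\lambda_{d-1}/\mu$. According to \eqref{eq:width},
its normal vector $u\in\Lambda^*\setminus\{0\}$ satisfies
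$|\langle u,x\rangle|\leq 1/\mu$ on $K-K$. The body $\lambda_d(K-K)$
contains $d$ linearly independent lattice points, and one of them, say
$z$, is not orthogonal to $u$. As $\langle u,z\rangle$ is an integer,
we get
$$
    1\leq|\langle u,z\rangle|\leq\frac{\lambda_d}{\mu}.
$$
Hence $\lambda_d=\mu$, and equality holds in \eqref{eq:minkowski}.
\end{proof}

\end{document}
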